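# Proper derived stacks and singular symplectic reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a slice theorem for proper derived differentiable stacks: near each point, such a stack is the quotient of a dg manifold of finite positive amplitude by a linear action of the stabilizer. We then prove a converse to symplectic reduction. A proper $0$-shifted symplectic derived stack is locally the reduction of a symplectic representation, so its coarse space is a stratified symplectic space in the sense of Sjamaar and Lerman. A global quotient is the reduction of a Hamiltonian manifold, which is unique near the zero level. Finally, we show that the corresponding Darboux theorem is false in shift $-1$.

## 1 Introduction

This paper concerns the structure of stacks in derived $C^\infty$-geometry. Behrend, Liao and Xu [BLX1] showed that $L_\infty$-bundles, or dg manifolds of finite positive amplitude, form a category of fibrant objects. Carchedi [Car] identified its localization with the $\infty$-category of derived manifolds. The introduction of [BLX1] proposes to study derived stacks through Lie groupoids in $L_\infty$-bundles, to compare them with Kuranishi spaces, and to relate their symplectic structures to the stratified symplectic spaces of Sjamaar and Lerman [SL]. We prove the structure theorems that this programme calls for in the proper case.

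A *derived differentiable stack* $\mathfrak X$ is the quotient of a groupoid in derived manifolds whose source map is a submersion. It is *proper* if the topological groupoid of classical points is proper. At a point $x$, the stabilizer is then a compact Lie group, and it acts on the cohomology of the tangent complex $T_x\mathfrak X$.

**Theorem A** (Theorem 3.1). *Let $x$ be a point of a proper derived differentiable stack $\mathfrak X$, with stabilizer $G$. A neighborhood of $x$ is equivalent to $[\mathscr M/G]$, where $\mathscr M$ is an $L_\infty$-bundle with a strict linear action of $G$. Its base is a neighborhood of $0$ in $H^0(T_x\mathfrak X)$, and its fiber is $H^{\ge1}(T_x\mathfrak X)$.*

For quasi-smooth stacks this gives Kuranishi charts with compact isotropy. For stacks with no derived structure it is the linearization theorem of Weinstein and Zung.

Let $(N,\varpi,\mu)$ be a Hamiltonian manifold for a compact Lie group $K$. Its derived zero level is the $L_\infty$-bundle $(N,\mathfrak k^*,\mu)$. The quotient of this by $K$ is denoted $N/\!/K$, and it is $0$-shifted symplectic in the sense of [PTVV]; see [Pec, Saf, She]. We show that there are no other examples.

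**Theorem B** (Theorem 4.8). *A proper $0$-shifted symplectic derived stack is, near each point $x$, symplectically equivalent to a neighborhood of the origin in $V/\!/G$. Here $G$ is the stabilizer and $V$ is the symplectic representation $H^0(T_x\mathfrak X)$. The coarse space $|\mathfrak X|$ is a stratified symplectic space.*

**Theorem C** (Theorems 4.6 and 4.7). *Derived reduction is a bijection between*

1. *isomorphism classes of germs of Hamiltonian $K$-manifolds along the zero level, and*
2. *weak equivalence classes of $K$-equivariant $L_\infty$-bundles $\mathscr M$ with a $0$-shifted symplectic form on $[\mathscr M/K]$.*

No regularity is assumed of the classical locus. This matters, because a closed form on a derived manifold is an infinite series, and the Poincaré lemma for such series can fail [Tar]. In the neighboring shift, this failure destroys the Darboux theorem.

**Theorem D** (Theorem 5.1). *There is a $(-1)$-shifted symplectic $L_\infty$-bundle over $\mathbb R^2$ which is not locally symplectically equivalent to the derived critical locus of any smooth function.*

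We now describe the proofs. Their common difficulty is that a finitely generated ideal of smooth functions need not be closed. A limiting process can therefore lose track of the ideal defining the classical locus.

For Theorem A we follow Zung [Zun] in constructing a homomorphism from the groupoid to the stabilizer. We replace his iteration by a single integral equation on each source fiber, a variant of the center of mass method of [GKR]. Its solution is unique modulo any finitely generated ideal, and uniqueness forces it to be multiplicative. Averaging then gives the higher coherences and a strict model.

For Theorems B and C, the symplectic form gives equations $\mu$ which satisfy the moment map identity only modulo themselves. We prove that such equations become quadratic after a smooth change of coordinates and of frame (Proposition 4.2). This gives the Poincaré lemma that is needed to make the form strict.

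The closest earlier results are the following. Proper Lie groupoids were linearized in [Wei, Zun]; see also [CS]. The algebraic analogue of Theorem A is due to Alper, Hall and Rydh [AHR], with a derived version in [AHHR]. Local Darboux theorems in derived algebraic geometry are due to Brav, Bussi and Joyce [BBJ] and to Bouaziz and Grojnowski [BG]. Park [Par] extends them to stacks, including a version in shift $0$. Weak moment maps appear in the algebraic local models of Halpern-Leistner [HL], and a formal quadraticity theorem is in [BMM]. These arguments use Noetherian rings or formal completions, so they do not apply here. Hu and Wang [HW] give a smooth normal form for moment maps of non-closed forms, which covers the case $A=0$ of Proposition 4.2.

### Notations and conventions

Manifolds are smooth, Hausdorff and second countable. The groups $K$ and $G$ are compact Lie groups, with Lie algebras $\mathfrak k$ and $\mathfrak g$ and Haar measures of mass one. We write $\xi_M$ for generating vector fields. Connections, complements and splittings are chosen invariant. To *shrink* means to restrict to an invariant open neighborhood of the classical locus or, in local statements, of the given point.

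## 2 Preliminaries

### 2.1 $L_\infty$-bundles

We use the terminology of [BLX1]. An $L_\infty$-bundle $\mathscr M=(M,L,\lambda)$ has a dg algebra of functions $(\mathscr O(\mathscr M),Q)$, where $\mathscr O(\mathscr M)=\Gamma(\operatorname{Sym}L^\vee)$. We denote fiber coordinates by $y$; they have negative degree. The classical locus is $Z=|\mathscr M|=Z(\lambda_0)$. It underlies the $C^\infty$-scheme
$$\mathscr M^{\rm cl}=\operatorname{Spec}C^\infty(M)/I,$$
where $I$ is the finitely generated ideal of components of $\lambda_0$. A *weak equivalence* is a morphism which is bijective on classical loci and a quasi-isomorphism on tangent complexes. In a *$K$-$L_\infty$-bundle*, $K$ acts on $M$ and linearly on $L$, preserving $\lambda$.

Let $\mathrm{dMan}$ be the $\infty$-category obtained by inverting weak equivalences. We use the following results.

**(F1)** The functor $\mathscr O$ identifies $\mathrm{dMan}$ with the opposite of the $\infty$-category of finitely presented derived $C^\infty$-rings [Car]. Finite limits are computed by the homotopy fibered products of [BLX1]. If $W[-j]$ is a vector space placed in degree $j\ge0$, then $\operatorname{Map}(X,W[-j])$ is the space associated with the complex $\mathscr O(X)\otimes W[-j]$.

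**(F2)** Since $G$ is a retract of an open subset of a vector space, (F1) gives
$$\pi_0\operatorname{Map}(X,G)=\operatorname{Hom}(X^{\rm cl},G),\qquad \pi_q\operatorname{Map}(X,G)=H^{-q}\mathscr O(X)\otimes\mathfrak g\quad(q\ge1).$$
The group $\pi_0$ acts on $\pi_q$ through the adjoint representation.

**(F3)** Weak equivalences induce quasi-isomorphisms on $\mathscr O$. A morphism in $\mathrm{dMan}$ is represented by a morphism of $L_\infty$-bundles after shrinking its source. If it is a quasi-isomorphism on tangent complexes at $x$, it is an equivalence between neighborhoods of $x$ and of its image [BLX2].

**Lemma 2.1.** *Let $E\subset(L^j)^\vee$ be an invariant subbundle on which the dual of the differential of the tangent complex is injective at every classical point. After shrinking, the ideal generated by $E$ and $QE$ defines a $K$-$L_\infty$-bundle $\mathscr M'$, and $\mathscr M'\to\mathscr M$ is a weak equivalence.*

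*Proof.* If $j=1$, the components of $\lambda_0$ along $E$ cut out a submanifold $M'\supset Z$ transversally. The quotient algebra is $\Gamma(M',\operatorname{Sym}(L^\vee/E))$.

If $j\ge2$, then $\lambda_1^\vee$ embeds $E$ in $(L^{j-1})^\vee$ near $Z$. Substituting $Qe$ for $\lambda_1^\vee e$, and fixing a complement, defines an algebra endomorphism whose linear part is the identity. It is therefore an automorphism, and the quotient is freely generated by a complement of $E\oplus\lambda_1^\vee E$.

In both cases the ideal is $Q$-stable and $H^0\mathscr O$ is unchanged. The tangent complex is replaced by a subcomplex with acyclic quotient. ∎

Applying the lemma near a point $x$, we see that every $L_\infty$-bundle is locally equivalent to one which is *minimal at $x$*. This means that the differential of the tangent complex at $x$ is zero.

### 2.2 Derived differentiable stacks

A morphism in $\mathrm{dMan}$ is a *submersion* if its relative tangent complex has cohomology only in degree $0$ at every classical point. By (F3) it is then locally a projection $Y\times\mathbb R^d\to Y$.

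**Definition 2.2.** A *derived differentiable stack* is a sheaf of spaces $\mathfrak X$ on $\mathrm{dMan}$ which is the quotient of a groupoid object $X_\bullet$ whose source map $s:X_1\to X_0$ is a submersion. It is *proper* if $(s,t):|X_1|\to|X_0|\times|X_0|$ is proper. Its *coarse space* is $|\mathfrak X|=|X_0|/|X_1|$.

This includes strict groupoids in $L_\infty$-bundles whose source map is a fibration and a submersion. The tangent complex $T_x\mathfrak X$ is the cone of the map $\ker T_{1_x}s\to T_xX_0$ induced by $t$. For $[\mathscr M/K]$ it is
$$\mathbb T_x=\big(\mathfrak k\to T_xM\to L^1_x\to L^2_x\to\cdots\big),$$
with $\mathfrak k$ in degree $-1$.

### 2.3 Closed forms

Let $\Omega(\mathscr M)$ be the algebra of forms on a $K$-$L_\infty$-bundle. It has a form degree and an internal degree, and signs are governed by their sum. Put $\mathcal L_Q=[\iota_Q,d]$. The *Cartan complex* is
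$$\mathrm{DR}_K(\mathscr M)=\prod_{p\ge0}\mathcal W^p,\qquad \mathcal W^p=\bigoplus_j\big(S^j\mathfrak k^*\otimes\Omega^{p-j}(\mathscr M)\big)^K,$$
with $\mathfrak k^*$ in degree $2$. Its differential is
$$D=d+\delta,\qquad \delta=\mathcal L_Q-\iota,\qquad(\iota\alpha)(\xi)=\iota_\xi\,\alpha(\xi).$$
We call $p$ the *weight*. The operator $\delta$ preserves it and $d$ raises it by one. Let $\mathrm{Fil}^p$ consist of the elements of weight at least $p$. We omit $K$ from the notation when it is trivial.

**Definition 2.3.** A *closed $2$-form of shift $n$* is a class in $H^{n+2}(\mathrm{Fil}^2)$. Setting $y=0$ in the weight $2$ part of a representative $\omega$ gives, at each classical point, a chain map $b:\mathbb T_x\to\mathbb T_x^\vee[n]$. Changing the representative changes $b$ by a homotopy. The form is *symplectic* if $b$ is a quasi-isomorphism at every classical point. A representative is *pure* if it has weight exactly $2$, so that $d\omega=\delta\omega=0$.

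**Lemma 2.4.** *An equivariant weak equivalence $\mathscr M'\to\mathscr M$ induces a quasi-isomorphism on each $\mathcal W^p$, and hence on each $\mathrm{Fil}^p$.*

*Proof.* Filtering by polynomial degree and averaging over $K$, we reduce to the complexes $(\Omega^p,\mathcal L_Q)$. The module $\Omega^p(\mathscr M)$ has a finite filtration, by the degree of generators, whose quotients are shifted summands of free $\mathscr O(\mathscr M)$-modules. By (F3), the map $\Omega^p(\mathscr M)\to\mathscr O(\mathscr M')\otimes_{\mathscr O(\mathscr M)}\Omega^p(\mathscr M)$ is a quasi-isomorphism.

The cone of $\mathscr O(\mathscr M')\otimes\Omega^1(\mathscr M)\to\Omega^1(\mathscr M')$ has acyclic fibers at classical points. Lift a contraction of such a fiber to a module map. Its commutator with the differential is invertible near the point, so the cone is contractible there. It is also contractible near a non-classical point, where $1$ is a coboundary. A partition of unity gives a global contraction. The map is thus a homotopy equivalence, and so are its symmetric powers. ∎

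Consequently $\mathrm{DR}$ is a sheaf of filtered complexes on $\mathrm{dMan}$, and one sets $\mathrm{DR}(\mathfrak X)=\operatorname{Tot}\mathrm{DR}(X_\bullet)$. Shifted symplectic forms on $\mathfrak X$ are defined from this complex and $T_x\mathfrak X$ as above [PTVV, Pri]. For quotients the two definitions agree, by the following form of the equivariant de Rham theorem.

**Proposition 2.5.** *There is a natural filtered quasi-isomorphism $\mathrm{DR}_K(\mathscr M)\simeq\mathrm{DR}([\mathscr M/K])$, compatible with the pairings on tangent complexes.*

*Proof.* Let $P_q=K^{q+1}\times\mathscr M$ with the diagonal action, so that $P_\bullet/K$ is the nerve of the action groupoid. Consider the pullback maps
$$\mathrm{DR}_K(\mathscr M)\longrightarrow\operatorname{Tot}\mathrm{DR}_K(P_\bullet)\longleftarrow\operatorname{Tot}\mathrm{DR}(P_\bullet/K).$$
Being pullbacks, they respect the pairings. Fix a weight. Since $P_q\cong K\times(P_q/K)$, the second map is levelwise the inclusion of $\Omega(P_q/K)$ in its tensor product with the Koszul complex $S\mathfrak k^*\otimes\Lambda\mathfrak k^*$. It is therefore a quasi-isomorphism.

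For the first map, filter by polynomial degree, which removes $\iota$. The augmented complex $\Omega(\mathscr M)\to\Omega(P_\bullet)$ is contracted by setting the first $K$-coordinate equal to a constant $k$. The average of these contractions over $k$ is equivariant and commutes with $\mathcal L_Q$. ∎

Let $\mathrm{DR}^{\rm fin}_K\subset\mathrm{DR}_K$ be the subcomplex of finite sums. It contains the usual Cartan complex $(\Omega_K(M),d-\iota)$. On finite sums we have $D=e^{\iota_Q}(d-\iota)e^{-\iota_Q}$. Contraction with the Euler vector field shows that the parts of nonzero internal degree are acyclic for $d-\iota$. Hence $e^{-\iota_Q}$, followed by projection to internal degree $0$, is a quasi-isomorphism
$$\Phi:\mathrm{DR}^{\rm fin}_K(\mathscr M)\to\Omega_K(M)\tag{2.1}$$
which is left inverse to the inclusion. In amplitude one it is the substitution $y\mapsto0$, $dy\mapsto-Qy$.

## 3 The slice theorem

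**Theorem 3.1.** *Let $x$ be a point of a proper derived differentiable stack $\mathfrak X$, with stabilizer $G$. There is a $G$-$L_\infty$-bundle $\mathscr M$ over a neighborhood of $0$ in $H^0(T_x\mathfrak X)$, minimal at $0$ and with underlying bundle trivial with fiber $H^{\ge1}(T_x\mathfrak X)$, such that $[\mathscr M/G]$ is equivalent to a neighborhood of $x$.*

We divide the proof into four steps.

### 3.1 Reduction to a fixed point

**Lemma 3.2.** *A neighborhood of $x$ has a presentation $X_\bullet$ with the following properties.*

1. *The map $s:|X_1|\to|X_0|$ is proper, and $s^{-1}(x)=G$ is a compact Lie group.*
2. *The invariant neighborhoods of $x$ form a basis.*
3. *There is a map $r:X_1\to G$, equal to the identity on $G$ and to $1$ on the units of $X_\bullet^{\rm cl}$, such that $(r,s):X_1\to G\times X_0$ is an equivalence.*

*Proof.* The fiber $F=s^{-1}(x)$ is a manifold. Let $d$ be the rank of $t|_F$ at the unit. Choose $\varphi:X_0\to\mathbb R^d$ with $\varphi(x)=0$ such that $\varphi\circ t|_F$ is a submersion at the unit. The derived zero locus of $\varphi$ maps to $\mathfrak X$ by a submersion near $x$, of relative dimension $\dim H^{-1}(T_x\mathfrak X)$. We use it as the new $X_0$.

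The kernel of the derivative of $t|_F$ at $g$ is $H^{-1}(T_{t(g)}\mathfrak X)\cong H^{-1}(T_x\mathfrak X)$, and this now has the dimension of $F$. So $t$ is locally constant on $F$. By properness, $x$ has a compact neighborhood $C\subset|X_0|$ containing no other point of its orbit.

The points of $C$ which admit an arrow to the boundary of $C$ form a closed set not containing $x$. Let $U$ be its complement in $C$. Then $U$ is open, and an arrow from $U$ to $C$ ends in $U$. Restricting the groupoid to $U$ therefore gives (1). For an open set $U'\ni x$, the set of $z$ with $t(s^{-1}(z))\subset U'$ is open and invariant, and it contains $x$. This gives (2).

The compact manifold $G$ is embedded in the base manifold of $X_1$. Let $r$ be a tubular retraction onto it, and replace $r(g)$ by $r(g)r(1_{s(g)})^{-1}$. The map $(r,s)$ is injective on $G$, and it is a quasi-isomorphism on tangent complexes along $G$. By (F3) and properness, it is an equivalence after shrinking. ∎

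### 3.2 A homomorphism to the stabilizer

**Proposition 3.3.** *After shrinking, there is a homomorphism of groupoids in $C^\infty$-schemes $\rho:X_1^{\rm cl}\to G$ which is the identity on $G$.*

*Proof.* Write $X_0^{\rm cl}=\operatorname{Spec}C^\infty(U)/I$, and identify each source fiber $F_z$ with $G$ by means of $r$. Right translation identifies $\ker Ts$ with the pullback by $t$ of its restriction to the units. A positive density on that restriction thus gives right-invariant densities $dg'$ on the source fibers. We normalize them to give Haar measure on $F_x=G$.

Consider the following equation for $u:F_z\to G$ and $\Lambda\in\mathfrak g$:
$$\int_{F_z}\log\big(u(g)^{-1}\,r(gg'^{-1})\,u(g')\big)\,dg'=\Lambda\quad\text{for all }g\in F_z,\qquad u(1_z)=1.\tag{3.1}$$
The function $r(gg'^{-1})$ and the density are defined modulo $I$. Lift them to smooth objects on $U\times G\times G$ and $U\times G$. Then (3.1) makes sense for all $z\in U$ near $x$.

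*Existence.* Write $u(g)=g\exp w(g)$ with $w\in C^0(G,\mathfrak g)$ and $w(1)=0$. At $z=x$, the pair $(w,\Lambda)=(0,0)$ is a solution. The linearization there is
$$(w,\Lambda)\longmapsto\int_Gw-w-\Lambda\ \in C^0(G,\mathfrak g).\tag{3.2}$$
It is invertible: the preimage of $f$ is $w=f(1)-f$, $\Lambda=\int w-f(1)$. The implicit function theorem gives a solution $(w_z,\Lambda_z)$ depending smoothly on $z$.

Keep $u(g')$ equal to this solution, and regard (3.1) as an equation for the single vector $w(g)$. This finite-dimensional equation is smooth in $(z,g)$, and its derivative in the unknown is close to $-1$. Hence $w_z(g)$ is smooth in $(z,g)$. Let $\rho:X_1^{\rm cl}\to G$ be the resulting map.

*Uniqueness modulo an ideal.* Let $P$ be a manifold, $P_0\subset P$ a compact subset, and $J=(f_1,\dots,f_m)\subset C^\infty(P)$ an ideal. Let $z:P\to U$ be smooth with $z(P_0)=\{x\}$. Suppose that $(w',\Lambda')$ is smooth on $P\times G$, vanishes over $P_0$, and satisfies (3.1) modulo $J$. We claim that it is congruent to $(w_z,\Lambda_z)$ modulo $J$ near $P_0$.

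We may assume $w'(1)=0$. Subtract the two equations and apply Hadamard's lemma. The difference $e$ of the two solutions satisfies $\mathcal Ae=\sum f_ih_i$, where the $h_i$ are smooth on $P\times G$ and
$$\mathcal A(w,\Lambda)(g)=a(p,g)w(g)+\int_Gk(p,g,g')w(g')\,dg'-\Lambda,$$
with $a$ and $k$ smooth. Over $P_0$ this operator is (3.2), so it is invertible near $P_0$. Each $\mathcal A^{-1}h_i$ is smooth on $P\times G$, as one sees by solving for $w(g)$, using that $a$ is invertible. So $e=\sum f_i\,\mathcal A^{-1}h_i$, which proves the claim.

*Multiplicativity.* Take $P=G\times U$, $P_0=G\times\{x\}$ and $J=I\cdot C^\infty(P)$. These present $X_1^{\rm cl}$; let $g_0$ be its universal arrow, and let $z$ be a lift of $t(g_0)$. Define
$$u'(g)=\rho(gg_0)\,\rho(g_0)^{-1},\qquad g\in F_{t(g_0)}.$$
We have $(gg_0)(g'g_0)^{-1}=gg'^{-1}$, and the densities are right-invariant. The change of variables formula holds modulo $J$, since right translation lifts to a smooth family of diffeomorphisms of $G$ near $P_0$. Thus $u'$ satisfies (3.1) modulo $J$, with $\Lambda'=\operatorname{Ad}_{\rho(g_0)}\Lambda_{s(g_0)}$. Over $P_0$ it is the identity of $G$, and $\Lambda'=0$.

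By uniqueness, $\rho(gg_0)=\rho(g)\rho(g_0)$ on an open subscheme of $X_2^{\rm cl}$ containing $G\times G$. Since $s$ is proper, this subscheme is all of $X_2^{\rm cl}$ after shrinking. ∎

### 3.3 Averaging

For an object $Y$ of $\mathrm{dMan}$, put $\mathcal C(Y)=\mathscr O(Y)$. For an object $Y=(Y'\to Y'')$ of the $\infty$-category of arrows in $\mathrm{dMan}$, let $\mathcal C(Y)$ be the cone of $\mathscr O(Y'')\to\mathscr O(Y')$.

**Lemma 3.4.** *Let $G$ act on $Y$ in the homotopy category of either of these $\infty$-categories, and let $R$ be a finite-dimensional representation. For every $q$, the complex of group cochains $H^q\mathcal C(G^\bullet\times Y)\otimes R$ is exact in positive degrees. Averaging over $G$ is a projection onto its zeroth cohomology.*

*Proof.* Integration $\mathscr O(G\times Y)\to\mathscr O(Y)$ is a chain map which is natural for morphisms of $L_\infty$-bundles. Both sides invert weak equivalences. It therefore defines a natural transformation on $\mathrm{dMan}$, and also on arrows. In the usual notation the differential is
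$$\partial c(h_1,\dots,h_{p+1};z)=h_1c(h_2,\dots;z)+\sum_{i=1}^p(-1)^ic(\dots,h_ih_{i+1},\dots;z)+(-1)^{p+1}c(h_1,\dots,h_p;h_{p+1}z).$$
Put
$$\sigma c(h_1,\dots,h_{p-1};z)=\int_G h^{-1}c(h,h_1,\dots,h_{p-1};z)\,dh.$$
Naturality in $Y$ and invariance of Haar measure give $\sigma\partial+\partial\sigma=1$ in positive degrees. In degree zero, $1-\sigma\partial$ is averaging. ∎

Suppose that the action is defined in the $\infty$-category itself. The spectral sequence of the totalization is then concentrated in one column, and
$$H^q\operatorname{Tot}\big(\mathcal C(G^\bullet\times Y)\otimes R\big)=\big(H^q\mathcal C(Y)\otimes R\big)^G.\tag{3.3}$$

**Proposition 3.5.** *After shrinking, $G$ acts on $X=X_0$ in $\mathrm{dMan}$, fixing $x$, and $\mathfrak X\simeq[X/G]$.*

*Proof.* By (F2), $\rho$ determines a homotopy class of maps $X_1\to G$ satisfying the cocycle identity up to homotopy. As in Lemma 3.2, the map $(\rho,s)$ is an equivalence after shrinking. By base change, $X_p\simeq G^p\times X$ for all $p$. The cocycle identity shows that, in the homotopy category, $X_\bullet$ is the nerve of an action of $G$ on $X$.

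Consider the cosimplicial space $B\operatorname{Map}(X_\bullet,G)$. The cocycle $\rho$ is a point of the totalization of its $1$-truncation. We lift this point through the Postnikov tower. The successive obstructions lie in the cohomology groups $H^{q+2}$, for $q\ge1$, of the cosimplicial groups $\pi_q\operatorname{Map}(X_\bullet,G)$ twisted by $\rho$ [Bou]. By (F2), these are the cohomology groups of Lemma 3.4 with $R=\mathfrak g$, so they vanish.

We obtain a map $\mathfrak X\to BG$, trivialized over $X$, which induces $\rho$ on $X_1$. The map $X\to\mathfrak X\times_{BG}*$ is an equivalence, because its base change along the atlas is $(\rho,s)$. ∎

### 3.4 Proof of Theorem A

Since $x$ is fixed, $H^i(T_xX)=H^i(T_x\mathfrak X)$ for $i\ge0$. For each $j\ge0$ we construct a $G$-$L_\infty$-bundle $\mathscr M_j$ of amplitude at most $j$, minimal at $0$, together with an equivariant map $f_j:X\to\mathscr M_j$ in $\mathrm{dMan}$. The map will send $x$ to $0$ and be an isomorphism on tangent cohomology at $x$ in degrees $\le j$. We shrink freely.

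Let $V=H^0(T_xX)$. Choose an element of $H^0\mathscr O(X)\otimes V$ which vanishes at $x$ and has derivative $\mathrm{id}_V$. Its average has the same properties. By (3.3) and (F1), it gives an equivariant map $f_0:X\to V=\mathscr M_0$.

Suppose that $f_j$ is given, and put $W=H^{j+1}(T_xX)$. Differentiation at $x$ maps $\mathcal C(f_j)$ to the relative cotangent complex at $x$. This gives a map
$$\ell:H^{-j-1}\mathcal C(f_j)\to W^\vee.$$

We claim that $\ell$ is onto. Forget the action, and represent $f_j$ by a morphism whose source $\mathscr X$ is minimal at $x$. This morphism factors through the truncation of $\mathscr X$ to amplitude $j$. The map from the truncation to $\mathscr M_j$ has invertible linear part, so it is an isomorphism near $x$. If $w$ is a generator of $\mathscr O(\mathscr X)$ of degree $-j-1$, then $Qw$ lies in $\mathscr O(\mathscr M_j)$. The pair $(Qw,w)$ therefore defines a class of the cone, and $\ell$ maps it to $w|_x$. This proves the claim.

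Choose $c\in H^{-j-1}\mathcal C(f_j)\otimes W$ with $\ell(c)=\mathrm{id}_W$. Differentiation at $x$ is natural in families over $G$ and commutes with integration. So the average of $c$ has the same image under $\ell$.

By (3.3), the average lifts to the totalization. Applying (3.3) also to $\mathscr M_j$, we can represent this lift by two data:

- a strictly invariant cocycle $\phi\in\mathscr O(\mathscr M_j)^{-j}\otimes W$;
- an equivariant null-homotopy of $\phi\circ f_j:X\to W[-j]$.

Let $\mathscr M_{j+1}$ be obtained from $\mathscr M_j$ by adjoining generators $W^\vee$ in degree $-j-1$, with differential $\phi$. It is a $G$-$L_\infty$-bundle, and it is the homotopy fiber of $\phi:\mathscr M_j\to W[-j]$. The null-homotopy therefore gives an equivariant lift $f_{j+1}$.

The linear part of $\phi$ at $0$ vanishes, since it pulls back to zero and $f_j$ is an isomorphism on tangent cohomology in degree $j$. Thus $\mathscr M_{j+1}$ is minimal at $0$. In degree $j+1$, the map $f_{j+1}$ induces $\ell(c)=\mathrm{id}_W$.

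The tangent complex is bounded, so $f_j$ is a quasi-isomorphism on tangent complexes at $x$ for large $j$. By (F3) it is an equivalence between invariant neighborhoods. Together with Proposition 3.5, this proves Theorem 3.1. ∎

## 4 Symplectic reduction

For an equivariant map $\mu:N\to\mathfrak k^*$, the $L_\infty$-bundle $(N,\mathfrak k^*,\mu)$ has generators $\nu_\xi$ of degree $-1$, with $Q\nu_\xi=\mu_\xi$. Suppose that $\varpi$ is an invariant symplectic form and that $d\mu_\xi=-\iota_\xi\varpi$. Then $\varpi+d\nu$ is a pure $0$-shifted symplectic form. This is the symplectic structure of $N/\!/K$.

### 4.1 Weak moment maps

**Lemma 4.1.** *Let $\omega$ be a $0$-shifted symplectic form on a $K$-$L_\infty$-bundle $\mathscr M$. There is an equivariant weak equivalence $(N,\mathfrak k^*,\mu)\to\mathscr M$ such that the pullback of $\omega$ has a representative $\omega'$ with weight $2$ part*
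$$\varpi+(d\nu+\nu A)+\chi.$$
*Here $\varpi$ is an invariant nondegenerate $2$-form on $N$, $A$ is an invariant $\operatorname{End}(\mathfrak k^*)$-valued $1$-form, and $\chi\in S^2\mathfrak k^*\otimes\mathscr O^{-2}$. They satisfy*
$$d\mu_\xi-(A\mu)_\xi=-\iota_\xi\varpi.\tag{4.1}$$
*If $\omega$ is pure, then $(N,\varpi,\mu)$ is Hamiltonian and $\omega'=\varpi+d\nu$.*

*Proof.* By duality, $H^j(\mathbb T_x)=0$ for $j\ge2$. Repeated use of Lemma 2.1 in the top degree reduces us to amplitude one. The coefficient of $dy$ in the $\mathfrak k^*\otimes\Omega^1$ component of $\omega$ is a bundle map $b^1:L^1\to\mathfrak k^*$. At a classical point it identifies $H^1(\mathbb T_x)$ with the cokernel of the dual action map $T_x^*M\to\mathfrak k^*$.

Replace $M$ by $T^*M$, with fiber coordinates $p_i$, and adjoin generators $y_i$ of degree $-1$ with $Qy_i=p_i$. The projection to $\mathscr M$ is a weak equivalence. Add the coboundary $D\big(d\sum y_i\,dx^i\big)$ to the pullback of $\omega$; it is pure. On the new summand of $L^1$, the map $b^1$ is now the dual action map, up to sign. Hence $b^1$ is surjective along $Z$, and so after shrinking.

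Write $L^1=\ker b^1\oplus L'$. Since $b$ is injective on cohomology, $\ker b^1$ consists of boundaries at each classical point. So Lemma 2.1 applies to the annihilator of $L'$. In the resulting model $b^1$ is an isomorphism, which we use to identify $L^1$ with $\mathfrak k^*$.

The weight $2$ part now has the stated form. The quasi-isomorphism $b$ is bijective in degrees $\pm1$, hence also in degree $0$. Thus $\varpi$ is nondegenerate near $Z$. Equation (4.1) is the $\mathfrak k^*\otimes\Omega^1$ component of $\delta\omega'=0$ in weight $2$.

If $\omega$ is pure, so is $\omega'$. The equation $d\omega'=0$ then gives $d\varpi=0$, $A=0$ and $\chi=0$. ∎

### 4.2 The quadratic normal form

The next result does not assume that $\varpi$ is closed.

**Proposition 4.2.** *Let $V$ be a representation of $G$. Suppose that invariant data $\varpi$, $A$ and $\mu:V\to\mathfrak g^*$ satisfy (4.1) near $0$, that $\mu(0)=0$, and that $\varpi_0=\varpi|_0$ is nondegenerate. Put $\mu^0_\xi(v)=\frac12\varpi_0(v,\xi v)$. Then there are an equivariant diffeomorphism germ $\varphi$ of $(V,0)$ and an equivariant germ $B:V\to GL(\mathfrak g^*)$ such that*
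$$\mu\circ\varphi=B\mu^0.$$

*Proof.* Equation (4.1) reads $(d\mu-A\mu)_\xi(u)=\varpi_x(u,\xi x)$. We will join $0$ to $\varphi(v)$ by a path along which the right side is a multiple of $\mu^0_\xi(v)$.

Write $\varpi_x(u,u')=\varpi_0(J_xu,u')$, so that $J_0=1$. Extend $J$ equivariantly to all of $V$ using a cutoff. For $\varepsilon>0$, the rescaled data
$$\mu^\varepsilon(x)=\varepsilon^{-2}\mu(\varepsilon x),\qquad A^\varepsilon_x=\varepsilon A_{\varepsilon x},\qquad\varpi^\varepsilon_x=\varpi_{\varepsilon x}$$
again satisfy (4.1).

Poénaru's theorem [Poé] states that the smooth equivariant maps between two representations of a compact group are generated, over the smooth invariant functions, by generators of the polynomial equivariant maps. It holds with parameters, regarded as a trivial representation. Apply it to maps $V\to\operatorname{End}V$, and write an equivariant map $f$ with $f(0)=0$ as $f(v)=\big(\int_0^1Df(\tau v)\,d\tau\big)v$. We obtain polynomial equivariant maps $Y_1,\dots,Y_m:V\to V$, vanishing at $0$, which generate all smooth families of such maps $f$.

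For $a\in\mathbb R^m$, put $Y_a=\sum a_iY_i$ and $P_a=1+DY_a(v)$. Equivariance gives
$$\xi\big(v+Y_a(v)\big)=P_a\,\xi v.\tag{4.2}$$
Let $\dagger$ denote the adjoint, so that $\varpi_0(P^\dagger u,u')=\varpi_0(u,Pu')$. By the choice of the $Y_i$, there are smooth $\mathbb R^m$-valued functions $q(a,v)$ and $k(\varepsilon,t,a,c,v)$, invariant in $v$, such that
$$\tfrac12DY_a(v)^\dagger\,Y_a(v)=Y_q(v),\qquad P_a^\dagger\big(J_{\varepsilon t(v+Y_a(v))}-1\big)\big(v+Y_c(v)\big)=\varepsilon\,Y_k(v).$$
We may take $q$ quadratic in $a$. The form $\varpi_0(u,\xi u')$ is symmetric in $u$ and $u'$, so (4.2) gives
$$\mu^0_\xi\big(v+Y_a(v)\big)=\mu^0_\xi(v)+\varpi_0\big(Y_{a+q}(v),\xi v\big).\tag{4.3}$$

Given $z\in C^0([0,1],\mathbb R^m)$, define
$$a(t)=\int_0^1\tau z(\tau t)\,d\tau,\qquad x(t)=t\big(v+Y_{a(t)}(v)\big).$$
Then $2a+t\dot a=z$ for $t>0$. The path $x$ is $C^1$ on $[0,1]$, with $\dot x=v+Y_{z-a}(v)$. Use $\varpi_0(\dot x,\xi x)=\frac d{dt}\mu^0_\xi(x)$ together with (4.2) and (4.3). This gives
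$$\varpi^\varepsilon_x(\dot x,\xi x)=2t\,\mu^0_\xi(v)+t\,\varpi_0\big(Y_e(v),\xi v\big),\tag{4.4}$$
where
$$e=z+2q(a,v)+\partial_aq(a,v)(z-2a)+\varepsilon\,k(\varepsilon,t,a,z-a,v).$$

The assignment $(z,\varepsilon,v)\mapsto e$ is a smooth map to $C^0([0,1],\mathbb R^m)$. At $z=0$, $\varepsilon=0$ it vanishes, and its derivative in $z$ is the identity. By the implicit function theorem, $e=0$ has a unique small solution $z(\varepsilon,v)$ for small $\varepsilon$ and $v$. It is smooth, it vanishes at $\varepsilon=0$, and by uniqueness it is invariant in $v$.

Along the corresponding path, (4.1) and (4.4) give the linear equation
$$\frac d{dt}\mu^\varepsilon(x)=A^\varepsilon(\dot x)\,\mu^\varepsilon(x)+2t\,\mu^0(v),\qquad\mu^\varepsilon(x(0))=0.$$
Let $\mathcal U(1,t)$ be its propagator. Then
$$\mu^\varepsilon(x(1))=\Big(\int_0^12t\,\mathcal U(1,t)\,dt\Big)\mu^0(v).$$
The matrix in parentheses is smooth and equivariant in $v$. It equals $1$ at $v=0$, where the path is constant. The map $v\mapsto x(1)$ is smooth and equivariant, and its derivative at $0$ tends to $1$ as $\varepsilon\to0$. Fix a small $\varepsilon>0$ and take $\varphi(v)=\varepsilon x(1)$. ∎

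**Corollary 4.3.** *Let $(N,\mathfrak k^*,\mu)$ be as in Lemma 4.1. Let $x\in Z$ have stabilizer $G$, and write $\mathfrak k=\mathfrak m\oplus\mathfrak g$. Near the orbit $Kx$, this $L_\infty$-bundle is equivariantly isomorphic to*
$$K\times_G\big(\mathfrak m^*\times V,\ \mathfrak m^*\oplus\mathfrak g^*,\ (m,v)\mapsto(m,\mu^0(v))\big),$$
*where $V$ is a symplectic representation of $G$.*

*Proof.* At $x$ we have $d\mu_\xi=-\iota_\xi\varpi$, and $\mu$ vanishes on the orbit. So the orbit is isotropic. On a slice $S$ through $x$, the component $\mu_{\mathfrak m}$ is a submersion at $x$. Its zero set $V\subset S$ has tangent space isomorphic to the symplectic space $(\mathfrak kx)^\varpi/\mathfrak kx$.

Linearize the action of $G$ on $V$. The restriction of $\mu_{\mathfrak g}$ to $V$ satisfies (4.1), so Proposition 4.2 gives coordinates in which it equals $B\mu^0$. Take $m=\mu_{\mathfrak m}$ and an equivariant retraction $v:S\to V$ as coordinates on $S$. By Hadamard's lemma,
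$$\mu_{\mathfrak g}=B(v)\mu^0(v)+B'(m,v)\,m,$$
with $B'$ equivariant. An automorphism of the bundle $S\times\mathfrak k^*$ removes $B$ and $B'$. ∎

### 4.3 The Poincaré lemma

**Proposition 4.4.** *Let $\mathscr M=(N,\mathfrak k^*,\mu)$ be as in Lemma 4.1. In the colimit over invariant neighborhoods $U$ of $Z$, the inclusion $\Omega_K(U)\to\mathrm{DR}_K(\mathscr M|_U)$ is a quasi-isomorphism.*

*Proof.* In the model of Corollary 4.3, let $t\in[0,1]$ act by $(m,v)\mapsto(t^2m,tv)$ on the base and by $t^2$ on the fibers. This is a smooth family of equivariant endomorphisms of the $L_\infty$-bundle. It contracts arbitrarily small neighborhoods of $Kx$ onto $Kx$.

Pulling back and integrating over $t$ gives a homotopy operator for $D$. It lowers the weight by exactly one, so it is defined on the product over all weights. On these neighborhoods, both complexes are therefore homotopy equivalent to $\Omega_K(Kx)$, compatibly with the inclusion.

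Regard both complexes as sheaves on $N/K$, and restrict them to $Z/K$. We have shown that the cone of the inclusion is an exact complex of sheaves. Its terms are modules over the invariant smooth functions, so they are soft. Since $Z/K$ is paracompact and finite-dimensional, the complex of global sections is exact. These global sections are the colimits in the statement. ∎

**Corollary 4.5.** *In the same colimit, $\mathrm{Fil}^2\mathrm{DR}_K^{\rm fin}\to\mathrm{Fil}^2\mathrm{DR}_K$ is a quasi-isomorphism.*

*Proof.* By (2.1) and Proposition 4.4, the inclusion $\mathrm{DR}_K^{\rm fin}\to\mathrm{DR}_K$ is a quasi-isomorphism in the colimit. The two complexes have the same quotient by $\mathrm{Fil}^2$. ∎

### 4.4 Proof of Theorem C

**Theorem 4.6.** *Let $\omega$ be a $0$-shifted symplectic form on a $K$-$L_\infty$-bundle $\mathscr M$. There are a Hamiltonian $K$-manifold $(N,\varpi,\mu)$ and an equivariant weak equivalence $(N,\mathfrak k^*,\mu)\to\mathscr M$ which pulls back the class of $\omega$ to that of $\varpi+d\nu$.*

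*Proof.* By Lemma 4.1 we may assume that Proposition 4.4 applies to $\mathscr M$. After shrinking, we then have $\omega=c+D\eta$, where $c\in\Omega_K(M)$ has degree $2$. In particular $c$ has weight at most $2$. Split $\eta=\eta_{\le1}+\eta_{\ge2}$ by weight. Then
$$\omega-D\eta_{\ge2}=c+D\eta_{\le1}.$$
The left side has weight at least $2$, and the right side has weight at most $2$. So this is a pure representative of $\omega$. Apply Lemma 4.1 to it. ∎

Call two pairs $(\mathscr M,\omega)$ *weakly equivalent* if they are joined by a zigzag of equivariant weak equivalences which respect the classes of the forms.

**Theorem 4.7.** *Suppose that the derived zero levels of two Hamiltonian $K$-manifolds are weakly equivalent in this sense. Then there is an equivariant symplectomorphism between neighborhoods of their zero levels which preserves the moment maps.*

*Proof.* The derived path space of [BLX1] is equivariant when it is built from invariant connections. Its two evaluation maps induce the same map on $H(\mathrm{Fil}^2)$, since both are inverse to pullback by the inclusion of constant paths (Lemma 2.4). Using homotopy fibered products, we may therefore replace the zigzag by a span. Apply Theorem 4.6 to the apex of the span. This reduces us to a single weak equivalence
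$$(f,B):(N,\mathfrak k^*,\mu)\to(N',\mathfrak k^*,\mu'),\qquad\mu'\circ f=B\mu,$$
with $f^*(\varpi'+d\nu')-(\varpi+d\nu)$ exact in $\mathrm{Fil}^2$.

*Step 1: we arrange that $B=1$ on $Z$.* Let $\beta:\mathfrak k^*\otimes TN\to\mathbb R$ be the coefficient of $d\nu\,dx$ in a primitive, with a suitable sign. Comparing the coefficients of $d\nu$ in $\mathfrak k^*\otimes\Omega^1$, we find on $Z$ that
$$\langle(B-1)\eta,\xi\rangle=\beta(\eta,\xi_N).$$

The map $(df,d\mu):TN\to f^*TN'\oplus\mathfrak k^*$ is injective along $Z$. Indeed, a vector in its kernel is a cycle mapping to zero, so it equals $\xi_N$ for some $\xi$ with $\xi_{N'}=0$. The isomorphism on $H^{-1}$ then gives $\xi_N=0$.

The first component of a left inverse is a map $\gamma:f^*TN'\to TN$ with $\gamma(\xi_{N'})=\xi_N$ on $Z$. Define $h:\mathfrak k^*\to f^*TN'$ by $\varpi'(h\eta,\cdot)=-\beta(\eta,\gamma\,\cdot)$. Then $B+d\mu'\circ h=1$ on $Z$.

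Let $\mathscr S$ be the $L_\infty$-bundle over $N\times\mathfrak k^*$ with fiber $\mathfrak k^*\oplus\mathfrak k^*$ and curvature $(\mu(x),w)$. Put $\Theta(x,w)=\exp_{f(x)}(h_xw)$. Hadamard's lemma gives
$$\mu'\circ\Theta=B\mu+B''w,\qquad B''|_{w=0}=d\mu'\circ h.$$
After shrinking, $(\Theta,B,B'')$ is thus a morphism from $\mathscr S$ to $(N',\mathfrak k^*,\mu')$.

The projection $\mathscr S\to(N,\mathfrak k^*,\mu)$ is a weak equivalence with two sections, $w=0$ and $w=\mu(x)$. These sections induce the same map on $H(\mathrm{Fil}^2)$. Composing with the first gives $(f,B)$. Composing with the second gives a weak equivalence with $B=1$ on $Z$, which we use instead.

*Step 2: Moser's argument.* The new map is bijective on tangent complexes in degrees $\pm1$, hence in degree $0$. So $f$ is a local diffeomorphism along $Z$ which maps $Z$ bijectively onto the zero level of $N'$. It restricts to a diffeomorphism between neighborhoods of the zero levels, by which we identify them.

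Let $(\varpi_t,\mu_t)$ be the linear interpolation between $(\varpi,\mu)$ and $(\varpi',\mu')$. The corresponding forms on $(N,\mathfrak k^*,\mu)$ are cohomologous. Their chain maps $b$ are therefore quasi-isomorphisms, and they are bijective in degrees $\pm1$. So every $\varpi_t$ is nondegenerate near $Z$.

By Corollary 4.5, after shrinking, the difference of the two forms is $D\zeta$ for a finite sum $\zeta\in\mathrm{Fil}^2$ of degree $1$. Put $\alpha=\Phi(\zeta)$. This is an invariant $1$-form. It vanishes on $Z$, because each term of $\zeta$ which is free of $\nu$ contains a factor $d\nu$. Applying $\Phi$ to the equation for $\zeta$ gives
$$\varpi'-\varpi=d\alpha,\qquad\mu'_\xi-\mu_\xi=\alpha(\xi_N).$$

Define $v_t$ by $\iota_{v_t}\varpi_t=-\alpha$. It vanishes on $Z$, so its flow exists near $Z$ up to time $1$. We have $\mathcal L_{v_t}\varpi_t=-d\alpha$ and $v_t(\mu_{t,\xi})=-\alpha(\xi_N)$. Hence the time-one map pulls back $(\varpi',\mu')$ to $(\varpi,\mu)$. ∎

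Theorems 4.6 and 4.7 together prove Theorem C.

### 4.5 Proof of Theorem B

**Theorem 4.8.** *Let $\mathfrak X$ be a proper $0$-shifted symplectic derived stack, and let $x$ be a point with stabilizer $G$. A neighborhood of $x$ is symplectically equivalent to a neighborhood of the origin in $V/\!/G$, where $V=H^0(T_x\mathfrak X)$.*

*Consequently $|\mathfrak X|$ is a stratified symplectic space. Its strata are the connected components of the sets of points with isomorphic stabilizers.*

*Proof.* By Theorem 3.1 and Proposition 2.5, we may replace $\mathfrak X$ by $[\mathscr M/G]$ with a form in the Cartan complex. By Theorem 4.6, this is $N/\!/G$ for a Hamiltonian $G$-manifold $N$. The point $x\in N$ is fixed and $\mu(x)=0$, so $T_xN=H^0(T_x\mathfrak X)$. The equivariant Darboux theorem identifies $(N,\varpi,\mu)$ near $x$ with $(V,\varpi_0,\mu^0)$.

By [SL], each space $(\mu^0)^{-1}(0)/G$ is stratified by orbit type into symplectic manifolds. It carries a Poisson algebra of smooth functions whose bracket is computed on the strata. It remains to see that these structures do not depend on the chart.

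- A closed subgroup of $G$ which is isomorphic to $G$ equals $G$. So orbit types agree locally with isomorphism types of stabilizers.
- A function on $|\mathfrak X|$ is smooth exactly when its pullback to an atlas extends locally to the base manifold.
- The tangent space of the stratum through $x$ is $H^0(T_x\mathfrak X)^G$, and its symplectic form is the restriction of $b$.

All three descriptions are intrinsic, so the local structures glue. ∎

**Remark 4.9.** If the stabilizers are finite, then $V/\!/G=[V/G]$. A $0$-shifted symplectic derived orbifold is therefore an ordinary symplectic orbifold. All the other singularities of [SL] come from stabilizers of positive dimension.

**Remark 4.10.** Equation (4.1) and Corollary 4.3 use only the weight $2$ part of the form. So a proper derived stack with a nondegenerate $2$-form of shift $0$, closed or not, is locally equivalent as a stack to $V/\!/G$.

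## 5 Failure of the Darboux theorem in shift $-1$

A $1$-form $\alpha=\sum\alpha_i\,dx^i$ on a manifold $M$ defines the $L_\infty$-bundle $(M,T^*M[-1],\alpha)$, with $Qy_i=\alpha_i$. We have
$$D\Big(\sum y_i\,dx^i\Big)=\sum dy_i\,dx^i+\alpha.\tag{5.1}$$
For $\alpha=df$ this is the derived critical locus of $f$. Its symplectic form $\sum dy_i\,dx^i$ is exact in $\mathrm{DR}$, by (5.1). By Lemma 2.4, exactness is preserved under equivalences. Theorem D therefore follows from the next result.

**Theorem 5.1.** *There are a $1$-form $\alpha$ on $\mathbb R^2$ vanishing at $0$, and a $(-1)$-shifted symplectic form $\omega$ on $\mathscr M=(\mathbb R^2,T^*\mathbb R^2[-1],\alpha)$, such that $\omega$ is not exact in $\mathrm{DR}(\mathscr M|_U)$ for any neighborhood $U$ of $0$.*

*Proof.* In the open unit disc, choose:

- two small disjoint discs $\Delta_+$ and $\Delta_-$;
- a compactly supported function $\chi$ with $d\chi=dx^1$ on $\Delta_+\cup\Delta_-$;
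- a circle $\gamma$, disjoint from the support of $\chi$, which encloses $\Delta_+$ but not $\Delta_-$;
- a compactly supported $1$-form $\beta$ such that $d\beta$ is supported in $\Delta_+\cup\Delta_-$ and has integral $\pm1$ over $\Delta_\pm$.

Then $\oint_\gamma\beta=1$. Put $r_j=2^{-j-2}$ and $m_j(x)=r_j^{-1}\big(x-(2^{-j},0)\big)$. For a large $j_0$, define
$$\alpha=\sum_{j\ge j_0}m_j^*\big(e^{-j^2}d\chi+e^{-j^3}\beta\big).$$
The summands have disjoint supports, and $\alpha$ is smooth and flat at $0$.

Write $d\alpha=a\,dx^1dx^2$. On the $j$-th piece of the support of $a$, we have $\alpha_1\ge\frac12r_j^{-1}e^{-j^2}$. Each derivative of $a$ there is $O(e^{-j^3+Cj})$ for some constant $C$. It follows that $a/\alpha_1^n$, extended by zero, is smooth for every $n$.

The element $dy_1$ has total degree $0$, and we set
$$\psi=\sum_{n\ge0}(-1)^n\frac a{\alpha_1^{n+1}}\,(dy_1)^n,\qquad\omega=\sum dy_i\,dx^i+y_1\psi\,dx^1dx^2.$$
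We have $Dy_1=dy_1+\alpha_1$ and $(dy_1+\alpha_1)\psi=a$. Every term of $D\psi$ contains some $dx^i$. Hence
$$D\big(y_1\psi\,dx^1dx^2\big)=d\alpha,$$
and (5.1) gives $D\omega=0$. The second term of $\omega$ vanishes at $y=0$, so $b$ is the canonical pairing of $T\mathbb R^2$ with $T^*\mathbb R^2$. Thus $\omega$ is symplectic.

Suppose that $\omega=D\zeta$ near $0$. Let $\omega'$ and $\zeta'$ be the parts of weight at most $2$. Then $\omega'-D\zeta'$ has weight $3$ and degree $1$. Its terms which are free of $y$ have two factors $dy$. So $\Phi$ maps it into $I^2\Omega^1$, where $I=(\alpha_1,\alpha_2)$. Since $\Phi(\omega')=-\alpha$, we obtain
$$\alpha+d\Phi(\zeta')\in I^2\Omega^1.$$

Integrate this over the circle $m_j^{-1}(\gamma)$, for large $j$. The integral of $\alpha$ is $e^{-j^3}$. The circle has length $O(r_j)$, and $|\alpha|=O(r_j^{-1}e^{-j^3})$ on it. Therefore
$$e^{-j^3}=O\big(r_j^{-1}e^{-2j^3}\big),$$
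which is false as $j\to\infty$. ∎

## References

[AHHR] J. Alper, J. Hall, D. Halpern-Leistner, D. Rydh, *Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts*, Forum Math. Sigma 12 (2024).

[AHR] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020).

[BBJ] C. Brav, V. Bussi, D. Joyce, *A Darboux theorem for derived schemes with shifted symplectic structure*, J. Amer. Math. Soc. 32 (2019).

[BG] E. Bouaziz, I. Grojnowski, *A $d$-shifted Darboux theorem*, arXiv:1309.2197.

[BLX1] K. Behrend, H.-Y. Liao, P. Xu, *Differential graded manifolds of finite positive amplitude*, Int. Math. Res. Not. (2024), no. 8.

[BLX2] K. Behrend, H.-Y. Liao, P. Xu, *On the structure of étale fibrations of $L_\infty$-bundles*, arXiv:2307.08179.

[BMM] R. Bandiera, M. Manetti, F. Meazzini, *Formality conjecture for minimal surfaces of Kodaira dimension 0*, Compos. Math. 157 (2021).

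[Bou] A. K. Bousfield, *Homotopy spectral sequences and obstructions*, Israel J. Math. 66 (1989).

[Car] D. Carchedi, *Derived manifolds as differential graded manifolds*, arXiv:2303.11140.

[CS] M. Crainic, I. Struchiner, *On the linearization theorem for proper Lie groupoids*, Ann. Sci. Éc. Norm. Supér. 46 (2013).

[GKR] K. Grove, H. Karcher, E. Ruh, *Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems*, Math. Ann. 211 (1974).

[HL] D. Halpern-Leistner, *Derived $\Theta$-stratifications and the D-equivalence conjecture*, arXiv:2010.01127.

[HW] Y. Hu, X. Wang, *Generalized moment maps, reduction and complex quotients*, arXiv:2508.07168.

[Par] H. Park, *Shifted symplectic pushforwards*, arXiv:2406.19192.

[Pec] J. Pecharich, *The derived Marsden–Weinstein quotient is symplectic*, arXiv:1205.6519.

[Poé] V. Poénaru, *Singularités $C^\infty$ en présence de symétrie*, Lecture Notes in Math. 510, Springer, 1976.

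[Pri] J. P. Pridham, *An outline of shifted Poisson structures and deformation quantisation in derived differential geometry*, arXiv:1804.07622.

[PTVV] T. Pantev, B. Toën, M. Vaquié, G. Vezzosi, *Shifted symplectic structures*, Publ. Math. IHÉS 117 (2013).

[Saf] P. Safronov, *Quasi-Hamiltonian reduction via classical Chern–Simons theory*, Adv. Math. 287 (2016).

[She] N. Sheshko, *Derived symplectic reduction in differential geometry*, arXiv:2605.16226.

[SL] R. Sjamaar, E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. 134 (1991).

[Tar] G. Taroyan, *De Rham theory in derived differential geometry*, arXiv:2505.03978.

[Wei] A. Weinstein, *Linearization of regular proper groupoids*, J. Inst. Math. Jussieu 1 (2002).

[Zun] N. T. Zung, *Proper groupoids and momentum maps: linearization, affinity, and convexity*, Ann. Sci. Éc. Norm. Supér. 39 (2006).
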